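\documentclass[12pt, a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst,enumerate,geometry}

\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lc}{\operatorname{Lc}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\HH}{\operatorname{HH}^1}
\newcommand{\Vgr}{\mathcal{V}^{\mathrm{gr}}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
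\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title{Labelled graph groupoids via outer derivations, with applications to the classification of Leavitt algebras over Cantor minimal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An adjacency matrix that varies along a minimal homeomorphism of the Cantor set defines a labelled graph. When the matrix cocycle is primitive and not identically $1$, the associated Leavitt algebra is purely infinite and simple. In this paper we classify these algebras as abstract rings, over any field of characteristic zero. More precisely, we show that two of them are isomorphic (respectively, Morita equivalent) if and only if their groupoids are isomorphic (respectively, equivalent). No diagonal, grading or involution is assumed to be preserved. A complete Morita invariant is the graded Grothendieck group taken up to a change of time. The main step is to recover the grading from the centre of the Lie algebra of outer derivations. As applications, we obtain an algebraic analogue of Krieger's classification of factors by their flows of weights, and a continuum of pairwise non-Morita equivalent Leavitt algebras with the same C*-completion.
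\end{abstract}

\vspace{0.5pc}

{\bf Keywords:} Labelled graphs, Leavitt path algebras, Steinberg algebras, Morita equivalence, Derivations, Flow equivalence.

{\bf MSC2020:} 16S88, 22A22, 16W25, 37B05, 46L55.

\tableofcontents

\section{Introduction}

Labelled graphs give a common language for the algebras of graphs, ultragraphs and subshifts. In \cite{CGW}, de Castro, Gon\c{c}alves and van Wyk used the groupoid of a labelled graph to realize every ultragraph Leavitt path algebra as a Steinberg algebra. With Boava, they later did the same for general normal labelled spaces \cite{BCGW}. The groupoid determines the algebra, and many properties of the algebra can be read from it. The converse question is how much of the groupoid is determined by the algebra.

There are good answers when the algebra comes with extra structure. The pair formed by a Steinberg algebra and its diagonal determines the groupoid in great generality \cite{ABHS,SteDiag}. For Leavitt path algebras of finite graphs over $\Z$, the involution determines the diagonal \cite{JS}. Bilich and Dor-On recently showed that the graded Morita class of the Leavitt path algebra of a finite essential graph is exactly the strong shift equivalence class of its matrix \cite{BD}, which disproves Hazrat's graded classification conjecture. For the bare ring, the known classification theorems for purely infinite simple Leavitt path algebras \cite{ALPS,RT} rest on K-theory. The algebraic Kirchberg--Phillips question asks whether K-theory suffices for finite graphs, as it does for their C*-algebras (see \cite{CH} for a survey).

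In this paper we solve the classification problem for the bare ring in a large class of labelled graph algebras. The input is a minimal homeomorphism $h$ of the Cantor set $Z$, together with an adjacency matrix $A(z)$ that depends locally constantly on $z$ and satisfies a primitivity condition. We call this a \emph{graph system}. Graph systems are topological versions of random subshifts of finite type \cite{BG}. For $1\times1$ matrices, their C*-algebras are those of Cantor minimal systems twisted by vector bundles \cite{AAF}; see also \cite{ES}. The C*-algebra of a graph system is a Kirchberg algebra, so it retains only K-theory.

We show that in characteristic zero the ring retains everything. Two such rings are isomorphic only if their groupoids are isomorphic (Theorem~\ref{thm:iso}). They are Morita equivalent exactly when, after passing to first return maps on clopen sets, the two homeomorphisms are conjugate and the two cocycles have the form $RQ$ and $Q(R\circ h)$. Equivalently, the graded Grothendieck groups of the induced systems are isomorphic (Theorem~\ref{thm:morita}). Already for the constant matrix $A=2$, the Morita class of the ring is a complete conjugacy invariant of $(Z,h)$ (Corollary~\ref{cor:two}). Along the way we find that the Morita form of Hazrat's conjecture, which fails for finite graphs, holds for graph systems over every field (Corollary~\ref{cor:hazrat}).

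Our strategy is modelled on the theory of type III factors. There the modular group is central in the outer automorphism group, and the discrete decomposition of a type III$_0$ factor is unique up to induction \cite{Connes}. Moreover, the resulting flow classifies the factors of nonsingular transformations \cite{Kr76}. Here the role of the modular group is played by the derivation that multiplies a homogeneous element by its degree. There are two obstacles. The first is to recognize this derivation in the abstract ring. We prove that it is central modulo inner derivations, and that every central class comes from a function on $Z$ (Theorem~\ref{thm:centre}). For this we use the familiar description of derivations of Cuntz and Leavitt algebras, cf.\ \cite{BEGJ,Lop}. The second obstacle is that inner derivations cannot be exponentiated in the ring. We exponentiate them in a completion, by the usual Dyson series, and show that graded projective modules are unaffected by completing. It then remains to lift an isomorphism of graded Grothendieck groups. Here we adapt the arguments of Williams \cite{Wil} and Krieger \cite{Kr80}.

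The absence of periodic points in $Z$ is essential to the method, and so is characteristic zero. In particular, we do not settle the algebraic Kirchberg--Phillips question for finite graphs, which would correspond to $Z$ being a point (see Remark~\ref{rmk:point}).

The paper is organized as follows. In Section~\ref{sec:prelim} we define graph systems and their algebras. Section~\ref{sec:flow} contains the dynamical part of the argument and is valid over any field. In Section~\ref{sec:der} we compute the centre of the Lie algebra of outer derivations. In Section~\ref{sec:int} we use it to turn a Morita equivalence into an isomorphism of graded invariants. Finally, in Section~\ref{sec:class} we prove the classification theorems and give examples.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is a field, $\N=\{0,1,2,\dots\}$, and $\Lc(Y,S)$ is the set of locally constant functions from $Y$ to $S$. An idempotent $q$ of a unital ring $R$ is \emph{full} if $RqR=R$. We write $\ad a=[a,\,\cdot\,]$ and $\Ad u=u(\,\cdot\,)u^{-1}$.

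\subsection{Graph systems and their labelled graphs}

\begin{definition}\label{def:system}
A \emph{graph system} $\sA=(Z,h,A)$ consists of a minimal homeomorphism $h$ of a Cantor set $Z$, a locally constant function $d:Z\to\{1,2,\dots\}$, and a locally constant family of $d(z)\times d(hz)$ matrices $A(z)$ over $\N$. Writing
\[A_n(z)=A(z)A(hz)\cdots A(h^{n-1}z),\]
we require that, for some $\kappa\geq1$, all entries of all the matrices $A_\kappa(z)$ are at least $2$.
\end{definition}

It follows that no $A(z)$ has a zero row or a zero column, and that the entries of $A_n(z)$ are at least $2^{\lfloor n/\kappa\rfloor}$ for $n\geq\kappa$. Since $h$ has no periodic points, for each $n$ we can partition $Z$ into finitely many clopen sets $W$ with $W\cap h^iW=\emptyset$ for $0<|i|\leq n$. We call such sets \emph{$n$-sparse}.

An \emph{edge} is a triple $e=(i,l,j)$ of positive integers for which the clopen set
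\[Z_e=\{z: i\leq d(z),\ j\leq d(hz),\ l\leq A(z)_{ij}\}\]
is nonempty. We put $s(e)=i$ and $r(e)=j$. There are finitely many edges. A \emph{path over $z$} is a finite or infinite word $e_0e_1\cdots$ with $h^nz\in Z_{e_n}$ and $r(e_n)=s(e_{n+1})$.

Consider the graph with vertices $(z,i)$, $i\le d(z)$, which has an arrow labelled $e$ from $(z,s(e))$ to $(hz,r(e))$ for each $z\in Z_e$. Together with the clopen sets of vertices, it is a normal labelled space in the sense of \cite{CGW}. The space $X$ and the groupoid $G$ below are its tight spectrum and its groupoid. We define them directly, so no result on labelled spaces will be needed.

\subsection{The groupoid and the algebra of a graph system}

Let $X$ be the compact space of pairs $(z,\xi)$, where $\xi$ is an infinite path over $z$, and let $\pi(z,\xi)=z$. The map $\sigma(z,e_0e_1\cdots)=(hz,e_1e_2\cdots)$ is a surjective local homeomorphism. Its Deaconu--Renault groupoid is
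\[G=G(\sA)=\{(x,m-n,y):\sigma^mx=\sigma^ny\}.\]
It is ample, Hausdorff and amenable \cite{Ren}. It is principal, because $\pi(y)=h^j\pi(x)$ for $(x,j,y)\in G$. The \emph{Leavitt algebra} $L=L_k(\sA)$ is the Steinberg algebra of $G$ \cite{Ste}, that is, the convolution algebra of compactly supported locally constant functions $G\to k$. The middle coordinate defines the \emph{standard grading} $L=\bigoplus_jL_j$.

We regard $C=\Lc(Z,k)$ as a subalgebra of $L_0$ via $\pi$. Let $p_i$ be the characteristic function of the set of units whose path starts at $i$. Let $s_e$ be the characteristic function of $\{(x,1,\sigma x):x\text{ has first edge }e\}$, and $s_e^*$ that of its inverse. Then
\begin{equation}\label{eq:rel}
\sum_es_es_e^*=1,\qquad s_e^*s_{e'}=\delta_{e,e'}1_{hZ_e}p_{r(e)},\qquad af=(f\circ h^j)a
\end{equation}
for $a\in L_j$ and $f\in C$. For a word $\mu=e_0\cdots e_{n-1}$ put $s_\mu=s_{e_0}\cdots s_{e_{n-1}}$. The space $L_j$ is spanned by the elements $fs_\mu s_\nu^*$ with $f\in C$ and $|\mu|-|\nu|=j$.

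An element $a\in L_0$ acts on the vector space with basis $\pi^{-1}(z)$ by an operator $a(z)$, and $a$ is determined by these operators. For $n\geq1$, let $F_n$ be the span of the $fs_\mu s_\nu^*$ with $|\mu|=|\nu|=n$. If $a\in F_n$, then $a(z)$ acts only on the first $n$ edges. In this way $F_n$ is the algebra of all locally constant families of matrices which are indexed by the paths of length $n$ over $z$ and are block diagonal with respect to the final vertex. Hence $L_0=\bigcup_nF_n$ is locally finite-dimensional.

Given $n\geq1$ and $j$, choose for each $z$ with $j\leq d(h^nz)$ a path $\mu(z)$ of length $n$ over $z$ that ends at $j$, in a locally constant way. Then
\begin{equation}\label{eq:v}
v_{n,j}=\sum_\mu1_{\{z:\,\mu(z)=\mu\}}s_\mu\in L_n\qquad\text{satisfies}\qquad v_{n,j}^*v_{n,j}=p_j .
\end{equation}
By \eqref{eq:rel} and \eqref{eq:v}, $1\in L_1L_{-1}\cap L_{-1}L_1$, so $L$ is strongly graded.

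When $k=\C$, we write $\fA=C^*(G)=C_r^*(G)$, and $\fA_j$ for the closure of $L_j$ in $\fA$.

\begin{lemma}\label{lem:centres}
\begin{enumerate}[(i)]
\item If $j\neq0$, no nonzero element of $L_j$ or $\fA_j$ commutes with $C$.
\item The centre of $L_0$ is $C$, the centre of $\fA_0$ is $C(Z)$, and the centre of $L$ is $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $W$ is $|j|$-sparse and $a$ has degree $j$, then $1_Wa1_W=0$ by \eqref{eq:rel}. Now sum over a partition of $Z$ into such sets.

(ii) Since $A_\kappa$ is positive, the operators $a(z)$, $a\in L_0$, form a simple unital ultramatricial algebra, whose completion for $k=\C$ is a simple unital AF algebra. So if $a$ is central in $L_0$ or in $\fA_0$, each $a(z)$ is a scalar. In the first case this scalar is locally constant in $z$. In the second case, $\|b\|=\sup_z\|b(z)\|$ for $b\in\fA_0$, and approximating $a$ by elements of $L_0$ shows that the scalar is continuous. Finally, a central element of $L$ lies in $L_0$ by (i), hence in $C$. It is $h$-invariant by \eqref{eq:rel}, and therefore constant.
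\end{proof}

For a function $f$ on $Z$, put $f^{(j)}=\sum_{0\leq i<j}f\circ h^i$ if $j\geq0$, and $f^{(j)}=-\sum_{j\leq i<0}f\circ h^i$ if $j<0$. Each $c\in\Lc(Z,\Z)$ defines the cocycle $(x,j,y)\mapsto c^{(j)}(\pi x)$ on $G$, and hence a $\Z$-grading of $L$. We denote this graded algebra by $(L,c)$. The standard grading corresponds to $c=1$.

\subsection{Graded projective modules}

For a unital $\Z$-graded algebra $R$, let $\Vgr(R)$ be the monoid of graded isomorphism classes of finitely generated graded projective right modules. Let $\theta$ be the automorphism of $\Vgr(R)$ that raises all degrees by one. If $q\in R_0$ is an idempotent that is full in $R$, then $qRq$ and $R$ are graded Morita equivalent, and the inclusion induces an isomorphism $\Vgr(qRq)\to\Vgr(R)$ that commutes with $\theta$. If $R$ is strongly graded, then $P\mapsto P_0$ is an equivalence between graded $R$-modules and $R_0$-modules (Dade's theorem). We refer to \cite{Haz} for these facts.

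We say that $R$ has \emph{locally finite cores} if the degree zero endomorphism algebra of each finitely generated graded projective module is locally finite-dimensional. This property is invariant under graded Morita equivalence. By Dade's theorem, it holds for $L$ with its standard grading.

\begin{lemma}\label{lem:completion}
Let $\Lambda$ be a unital Banach algebra with a strongly continuous circle action, and let $\Lambda^\circ=\bigoplus_j\Lambda_j$ be the algebraic direct sum of its spectral subspaces. Let $R\subseteq\Lambda^\circ$ be a unital graded subalgebra which is dense in $\Lambda$ and has locally finite cores. Then $\Vgr(R)\to\Vgr(\Lambda^\circ)$ is an isomorphism.
\end{lemma}

\begin{proof}
The spectral projections are bounded, so $R_j$ is dense in $\Lambda_j$. Let $F$ be a finitely generated graded free $R$-module and let $S$ be its degree zero endomorphism algebra. Then $S$ is a locally finite-dimensional dense subalgebra of the Banach algebra $\overline S$ of degree zero endomorphisms of $F\otimes_R\Lambda^\circ$. Hence $S$ and its matrix algebras are closed under holomorphic functional calculus. It follows that $S\subseteq\overline S$ induces an isomorphism between the monoids of equivalence classes of idempotent matrices \cite[Sections 3--5]{Bla}. Taking the direct limit over $F$ gives the result.
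\end{proof}

\section{Flow equivalence via dimension monoids}\label{sec:flow}

In this section we introduce flow equivalence of graph systems, in the spirit of \cite{PS}. We then show that every isomorphism between the monoids $\Vgr$ that commutes with $\theta$ gives rise to a flow equivalence.

\subsection{Induced systems and changes of time}

Let $U\subseteq Z$ be clopen and nonempty. Let $t_U$ be the first return time to $U$ and $h_U$ the first return map. The \emph{induced system} is $\sA_U=(U,h_U,A_U)$, where $A_U(z)=A_{t_U(z)}(z)$. It is again a graph system.

Enumerate the paths of length $t_U(z)$ over $z\in U$ in a locally constant way, and regard them as the edges of $\sA_U$. This identifies $G(\sA_U)$ with the restriction of $G$ to $\pi^{-1}(U)$, a set that meets every orbit. So $L_k(\sA_U)$ is the full corner $1_UL1_U$. On this corner, the grading given by $c$ restricts to the grading given by $z\mapsto c^{(t_U(z))}(z)$.

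\begin{definition}
A \emph{flow equivalence} is a finite chain of graph systems in which, for any two consecutive terms, one is isomorphic to a system induced from the other. Two systems $\sA$ and $\sA'$ are \emph{elementarily equivalent} if there are a conjugacy $\varphi:(Z,h)\to(Z',h')$ and locally constant families $R,Q$ of matrices over $\N$ such that
\[A(z)=R(z)Q(z),\qquad A'(\varphi z)=Q(z)R(hz)\qquad(z\in Z).\]
\end{definition}

Elementarily equivalent systems are flow equivalent. Indeed, they are induced on the two floors of the \emph{linking system}, which has base $Z\times\{0,1\}$, homeomorphism $(z,0)\mapsto(z,1)\mapsto(hz,0)$, and matrices $R(z)$ at $(z,0)$ and $Q(z)$ at $(z,1)$.

\begin{lemma}\label{lem:timechange}
Let $c\in\Lc(Z,\N)$ be nonzero and put $W_0=\{z:c(z)>0\}$. There is a graph system $\tilde\sA$ whose base contains $Z$ and another set $Z^c\supseteq W_0$ as clopen subsets, with $\tilde\sA_Z=\sA$ and with the following property. If $\sA^c=\tilde\sA_{Z^c}$, then $(L,c)$ and $(L_k(\sA^c),1)$ are full graded corners of $(L_k(\tilde\sA),1_{Z^c})$. In particular, $(L,c)$ has locally finite cores.
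\end{lemma}

\begin{proof}
Take the tower of height $\max(c,1)$ over $Z$, and identify $Z$ with its ground floor. Put the matrix $A(z)$ on the top floor over $z$ and identity matrices on the other floors. Let $Z^c$ be the union of the columns over $W_0$. The sum of $1_{Z^c}$ along the column over $z$ is $c(z)$, and its sum along a first return to $Z^c$ is $1$.
\end{proof}

\begin{lemma}\label{lem:positive}
Let $c\in\Lc(Z,\Z)$, and suppose that for each $z$ there is $j\in\Z$ with $c^{(j)}(z)>0$. Then there is $b\in\Lc(Z,\Z)$ such that $c+b\circ h-b$ is nonzero and is either everywhere nonnegative or everywhere nonpositive.
\end{lemma}

\begin{proof}
By compactness we can always take $|j|\leq N$, for some fixed $N$. Fix $z$, and let $m_i$ be the maximum of $c^{(j)}(z)$ over $iN\leq j<(i+1)N$. Applying the hypothesis at a point where this maximum is attained gives $m_i<\max(m_{i-1},m_{i+1})$ for all $i$.

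Suppose that $m_1\geq m_0$. Then $m_1<m_2<\cdots$. Since $|c^{(j)}(z)-m_{\lfloor j/N\rfloor}|\leq N\|c\|_\infty$, there is $l\geq 1$ with $c^{(l)}(h^jz)>0$ for all $j\geq0$. The forward orbit of $z$ is dense, so $c^{(l)}>0$ on $Z$. Therefore $b=\min_{j\geq0}c^{(j)}=\min_{0\leq j<l}c^{(j)}$ is locally constant, and $b\leq c+b\circ h$. The function $c+b\circ h-b$ is nonzero because its Birkhoff sums are unbounded.

If $m_1<m_0$, then $m_0<m_{-1}<\cdots$. The backward orbit then gives $c^{(l)}<0$ on $Z$ for some $l\geq 1$, and we apply the previous argument to $-c$.
\end{proof}

\subsection{The class of the unit}

Let $\Gamma$ be the group of locally constant families of row vectors $w(z)\in\Z^{d(z)}$, and let $\Gamma^+$ consist of the nonnegative ones. Let $\varepsilon_i(z)$ be the $i$-th basis vector if $i\leq d(z)$, and zero otherwise. Define
\[T:\Gamma\to\Gamma,\qquad Tw=(wA)\circ h^{-1}.\]
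We embed $\Gamma$ in $\Lc(X,\Z)$ by $1_U\varepsilon_i\mapsto1_Up_i$. Then $T$ is the restriction of the map $\sigma_*$ given by $\sigma_*w(y)=\sum_{\sigma x=y}w(x)$, and every element of $\Lc(X,\Z)$ is sent into $\Gamma$ by a power of $\sigma_*$.

Put $K(\sA)=K_0(\fA)$. By \cite[Theorem~6.7]{FKPS}, the natural map $1_O\mapsto[1_O]$ identifies the homology group $H_0(G)=\operatorname{coker}(1-\sigma_*)$ with $K_0(\fA)$, and $K_1(\fA)\cong\ker(1-\sigma_*)$. Thus
\begin{equation}\label{eq:K}
K(\sA)=H_0(G)=\operatorname{coker}(1-T),\qquad K_1(\fA)\cong\ker(1-T).
\end{equation}
Inclusions of full corners induce isomorphisms on $K_0$. So a flow equivalence from $\sA$ to $\sA'$ induces an isomorphism $K(\sA)\to K(\sA')$.

\begin{lemma}\label{lem:pi}
Every element of $K(\sA)$ is the class of a nonempty clopen subset of $X$, which can be chosen inside any given nonempty clopen set. Two nonempty clopen sets with the same class are the source and the range of a compact open bisection.
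\end{lemma}

\begin{proof}
Let $S$ be the type semigroup of $G$, that is, the monoid of equidecomposability classes of finite formal sums of clopen subsets of $X$. Its Grothendieck group is $H_0(G)$, and for $w\in\Gamma^+$ the elements $w$ and $Tw$ have the same class in $S$.

Each nonzero $x\in S$ dominates the class of some $1_U\varepsilon_i$ with $\emptyset\neq U\subseteq\{d\geq i\}$. Applying $T^n$, we get $x\geq2^{\lfloor n/\kappa\rfloor}[\pi^{-1}(h^nU)]$ for $n\geq\kappa$. By minimality, $Z=\bigcup_{0\le l<m}h^{-l}(h^nU)$ for some $m$ independent of $n$. Applying $T^l$ to the $l$-th piece gives $[X]\leq N[\pi^{-1}(h^nU)]$, with $N$ independent of $n$. So $x$ dominates every multiple of $[X]$, and hence every element of $S$.

Consequently, for nonzero $x,y\in S$ we have $2y\leq x$, so the equation $y+y'=x$ has a nonzero solution $y'$. Therefore $S\setminus\{0\}$ is a group, and it maps bijectively onto the Grothendieck group of $S$. Both statements follow.
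\end{proof}

\begin{remark}\label{rmk:pi}
Since $G$ is principal, for each nonzero $a\in L$ there are $x,y\in L$ such that $xay$ is the characteristic function of a nonempty clopen subset of $X$. By Lemma~\ref{lem:pi} we can arrange that $xay=1$, so $L$ is purely infinite simple. The lemma also shows that $G$ is minimal and locally contracting. Hence $\fA$ is a Kirchberg algebra \cite{AD}, and it satisfies the universal coefficient theorem \cite{Tu}.
\end{remark}

\begin{proposition}\label{prop:unit}
If a flow equivalence induces an isomorphism $K(\sA)\to K(\sA')$ that sends $[1]$ to $[1]$, then $G(\sA)\cong G(\sA')$.
\end{proposition}

\begin{proof}
For $\xi\in K(\sA)$, choose a nonempty clopen set $O$ of class $\xi$. By Lemma~\ref{lem:pi}, the isomorphism class of $G|_O$ depends only on $\xi$. It does not change when $\sA$ is replaced by $\sA_U$, because $O$ can be chosen inside $\pi^{-1}(U)$. So it is constant along the flow equivalence. For $\xi=[1]$ it is the class of $G$ itself.
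\end{proof}

\subsection{The dimension monoid}

The \emph{dimension monoid} $\Delta(\sA)$ is the direct limit of copies of $\Gamma^+$ along $T$. Its elements are written $[w,m]$, with $w\in\Gamma^+$ and $m\in\Z$, subject to $[w,m]=[Tw,m+1]$. It is cancellative, and a sum in it is zero only if each term is zero. We put
\[\theta[w,m]=[w,m+1],\qquad\supp[w,m]=h^{-m}\{z:w(z)\neq0\}.\]
We also define $\rho:\Delta(\sA)\to K(\sA)$ by sending $[w,m]$ to the class of $w$. Since $A_\kappa$ is positive,
\begin{equation}\label{eq:supp}
\supp x\subseteq\supp y\quad\Longleftrightarrow\quad x\leq Ny\text{ for some }N.
\end{equation}

\begin{lemma}\label{lem:Vgr}
There is an isomorphism $\Delta(\sA)\cong\Vgr(L,1)$ that commutes with $\theta$. For $k=\C$, it identifies $\rho$ with $[P]\mapsto[P\otimes_L\fA]$.
\end{lemma}

\begin{proof}
Send $[1_U\varepsilon_i,m]$ to the module $P(U,i,m)=1_Up_iL$, with its generator placed in degree $m$. Left multiplication by the elements $s_e$ gives
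\[P(U,i,m)\cong\bigoplus_{s(e)=i}P(h(U\cap Z_e),r(e),m+1),\]
so the map is well defined. If $\mu$ is a path of length $m$ over every point of $U$ and ends at $j$, then $P(h^mU,j,m)_0\cong1_Us_\mu s_\mu^*L_0$. Hence, under Dade's theorem, the $m$-th copy of $\Gamma^+$ is identified with the monoid of finitely generated projective $F_m$-modules. As $L_0=\bigcup_mF_m$, the map is bijective. The remaining assertions are clear on the modules $P(U,i,m)$.
\end{proof}

\begin{lemma}\label{lem:noflip}
There is no isomorphism $\psi:\Delta(\sA)\to\Delta(\sA')$ with $\psi\theta=\theta^{-1}\psi$.
\end{lemma}

\begin{proof}
If $x=[w,m]$ has full support, then $\theta^{-n}x=[T^nw,m]\geq2x$ for all large $n$. By \eqref{eq:supp}, $\psi x$ also has full support, so $\theta^{-n}\psi x\geq2\psi x$ for large $n$. This means that $\theta^nx\geq2x$. Hence $x\geq2\theta^nx\geq4x$, which is impossible.
\end{proof}

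We now prove the main result of this section. The first half of the proof adapts Krieger's argument \cite{Kr80} and produces a shift equivalence. For ordinary matrices, a shift equivalence cannot always be replaced by a chain of elementary ones \cite{KR}. Over an aperiodic base, one elementary step suffices after inducing.

\begin{proposition}\label{prop:lift}
Let $\psi:\Delta(\sA)\to\Delta(\sA')$ be an isomorphism that commutes with $\theta$, and let $W_0\subseteq Z$ be clopen and nonempty. Then there are nonempty clopen sets $W\subseteq W_0$ and $W'\subseteq Z'$ such that $\sA_W$ and $\sA'_{W'}$ are elementarily equivalent. The resulting flow equivalence sends $\rho(x)$ to $\rho(\psi x)$ for all $x\in\Delta(\sA)$.
\end{proposition}

\begin{proof}
Every clopen set is a support. So, by \eqref{eq:supp} and Stone duality, there is a homeomorphism $\varphi:Z\to Z'$ with $\supp\psi x=\varphi(\supp x)$. It is a conjugacy, because $\supp\theta x=h^{-1}\supp x$. We use $\varphi$ to identify $(Z',h')$ with $(Z,h)$.

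Given a clopen set $U$, each $x=[w,m]$ is uniquely the sum of an element supported in $U$ and an element supported in $Z\setminus U$. The first of these is $[1_{h^mU}w,m]$. The map $\psi$ respects this decomposition.

By an \emph{operator of degree $\ell$} we mean a map of the form $\cR w=(wR)\circ h^{-\ell}$, where $R$ is a locally constant family of matrices over $\N$. An operator of given degree is determined by its values on the finitely many $\varepsilon_i$. Choose $\ell\geq1$ and $w_i$ with $\psi[\varepsilon_i,0]=[w_i,\ell]$ for all $i$, and let $R(z)$ have rows $w_i(h^\ell z)$, $i\leq d(z)$. Do the same for $\psi^{-1}$, with the same $\ell$. By the previous paragraph, we obtain operators $\cR$ and $\cS$ of degree $\ell$ with
\[\psi[w,m]=[\cR w,m+\ell],\qquad\psi^{-1}[w',m]=[\cS w',m+\ell].\]
These formulas remain true if $(\cR,\cS,\ell)$ is replaced by $(T'^N\cR,T^N\cS,\ell+N)$. The operators $\cR T$ and $T'\cR$ agree on each $\varepsilon_i$ after applying a power of $T'$. So after one such replacement we have $\cR T=T'\cR$, and likewise $\cS T'=T\cS$. After a second replacement, $\cS\cR=T^{2\ell}$ and $\cR\cS=T'^{2\ell}$. In terms of matrices, this gives
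\[A(z)R(hz)=R(z)A'(h^\ell z),\quad R(z)S(h^\ell z)=A_{2\ell}(z),\quad S(z)R(h^\ell z)=A'_{2\ell}(z).\]

Choose a nonempty $2\ell$-sparse clopen set $W\subseteq W_0$ and put $W'=h^\ell W$. Then $h^\ell$ conjugates $h_W$ to $h_{W'}$. For $z\in W$ and $t=t_W(z)$, define
\[Q(z)=S(h^\ell z)A_{t-2\ell}(h^{2\ell}z).\]
Then $R(z)Q(z)=A_t(z)=A_W(z)$, and
\[Q(z)R(h^tz)=S(h^\ell z)R(h^{2\ell}z)A'_{t-2\ell}(h^{3\ell}z)=A'_t(h^\ell z)=A'_{W'}(h^\ell z).\]
This is the required elementary equivalence.

By \eqref{eq:K}, $\psi$ induces a homomorphism $K(\sA)\to K(\sA')$, which sends the class of $w$ to the class of $\cR w$. Suppose that $w$ is supported in $W$. The map $T$ of the linking system sends $w$ to $wR$ on the upper floor, so the flow equivalence also sends the class of $w$ to that of $\cR w$. Such classes generate $K(\sA)=K(\sA_W)$, which proves the last statement.
\end{proof}

\begin{corollary}\label{cor:hazrat}
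Over any field, $L_k(\sA)$ and $L_k(\sA')$ are graded Morita equivalent if and only if $(\Delta(\sA),\theta)\cong(\Delta(\sA'),\theta)$.
\end{corollary}

\begin{proof}
Necessity follows from Lemma~\ref{lem:Vgr}. Conversely, in the proof above, grade the algebra of the linking system by $c(z,0)=\ell$ and $c(z,1)=t_W(z)-\ell$. Its corners on the two floors are $1_WL_k(\sA)1_W$ and $1_{W'}L_k(\sA')1_{W'}$, with the restrictions of the standard gradings. All the corners involved are full.
\end{proof}

\section{The grading via outer derivations}\label{sec:der}

From now on $k$ has characteristic zero. For a $k$-algebra $R$, we denote by $\HH(R)$ the Lie algebra of $k$-linear derivations modulo the inner ones. In this section we compute the centre of $\HH(L)$. We begin with the well known Morita invariance of this Lie algebra, in the form we need.

If $q_1,\dots,q_n$ are orthogonal idempotents with sum $1$ and $\delta$ is a derivation, then
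\begin{equation}\label{eq:kill}
\delta-\ad\Big(\sum_i\delta(q_i)q_i\Big)\quad\text{vanishes on every }q_i.
\end{equation}

\begin{lemma}\label{lem:corner}
Let $q$ be a full idempotent of $R$. The compression $\delta\mapsto q\delta(\,\cdot\,)q$ induces an isomorphism of Lie algebras $\HH(R)\to\HH(qRq)$. Every derivation of $qRq$ extends to a derivation of $R$.
\end{lemma}

\begin{proof}
The correction \eqref{eq:kill} for the pair $q,1-q$ does not change the compression, since $q\delta(q)q=0$. On derivations that kill $q$, compression is restriction, so it preserves brackets. It sends inner derivations to inner derivations.

Recall that $R$ is the endomorphism ring of the right $qRq$-module $Rq$. If $\delta$ vanishes on $qRq$, then it acts on $Rq$ as left multiplication by some $a\in R$, and so $\delta=\ad a$. This proves injectivity.

Let $\delta'$ be a derivation of $qRq$. Write $1-q=\sum_{i\geq1}x_iy_i$ with $x_i\in(1-q)Rq$ and $y_i\in qR(1-q)$, and put $x_0=y_0=q$. Define $\nabla m=\sum_{i\geq0}x_i\delta'(y_im)$ for $m\in Rq$. Then $\nabla(mb)=(\nabla m)b+m\delta'(b)$ for $b\in qRq$. Hence $a\mapsto[\nabla,a]$ is a derivation of $R$, and it extends $\delta'$.
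\end{proof}

\subsection{Derivations of nonzero degree}

A derivation of $L$ has \emph{degree $j$} if it maps each $L_n$ into $L_{n+j}$.

\begin{proposition}\label{prop:degreezero}
Every derivation of $L$ is the sum of an inner derivation and a derivation of degree zero.
\end{proposition}

\begin{proof}
A derivation $\delta$ is the pointwise finite sum of its homogeneous components $\delta_j$, and each of these is a derivation.

Let $j\neq0$, and partition $Z$ into $|j|$-sparse sets $W_i$. By \eqref{eq:kill}, there is $a_j\in L_j$ such that $\delta'=\delta_j-\ad a_j$ kills every $1_{W_i}$. For $f\in C$, the element $\delta'(f)\in L_j$ then commutes with every $1_{W_i}$, so it is zero. If $b\in L_n$, applying $\delta'$ to $bf=(f\circ h^n)b$ and using \eqref{eq:rel} gives
\[(f\circ h^{n+j})\,\delta'(b)=\delta'(b)f=(f\circ h^n)\,\delta'(b).\]
Take $f\circ h^n=1_{W_i}$ and multiply by $1_{W_i}$ on the left. This gives $1_{W_i}\delta'(b)=0$ for all $i$. Thus $\delta_j=\ad a_j$.

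It remains to see that $a_j=0$ for almost all $j$. There are finitely many edges, so for almost all $j$ the element $a_j$ commutes with all $s_e$ and $s_e^*$, and hence with all $s_\mu s_\mu^*$. The source and the range of any arrow in its support then have the same sequence of edges. Suppose that the support is nonempty. Since it is open, there are $z$ and words $\mu,\nu$ with $|\mu|-|\nu|=j$, where $\mu$ is a path over $z$, such that $\mu\xi=\nu\xi$ for every infinite path $\mu\xi$ over $z$. As $j\neq0$, this equation has at most one solution $\xi$. But $\mu$ has at least two infinite extensions by Definition~\ref{def:system}, a contradiction.
\end{proof}

\begin{remark}\label{rmk:point}
Proposition~\ref{prop:degreezero} fails for finite graphs. On the Leavitt algebra with generators $s_1,s_2$, the rule $s_i\mapsto s_1s_i$ defines an outer derivation of degree one; see \cite{Lop} for a general description. This is why our method does not apply when $Z$ is a point.
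\end{remark}

\subsection{Derivations of degree zero}

Put $B=\bigoplus_ip_iL_0p_i$ and $B_n=B\cap F_n$. The elements of $B_n$ are the families of matrices that are block diagonal with respect to both the initial and the final vertex. The formula $\tau(H)=\sum_es_eHs_e^*$ defines an endomorphism of $B$, with
\[s_eH=\tau(H)s_e,\qquad Hs_e^*=s_e^*\tau(H).\]
For $H\in B_n$, the operator $\tau^m(H)(z)$ acts as $H(h^mz)$ on the edges in positions $m,\dots,m+n-1$. It vanishes if and only if $H(h^mz)$ does, since every vertex is the end of some path. Note also that $\tau^m(B)$ commutes with $F_m$.

For $H\in B$, put $H_m=\sum_{0\le i<m}\tau^i(H)$. If $a\in L_j$, then $\tau^{m+j}(H)a=a\tau^m(H)$ for large $m$. Therefore
\[\delta_H(a)=H_{m+j}\,a-aH_m\qquad(m\text{ large})\]
defines a derivation of degree zero. It kills $C$ and the $p_i$, and it satisfies
\begin{equation}\label{eq:deltaH}
\delta_H(s_e)=Hs_e,\qquad\delta_H(a)=[H_n,a]=\sum_{i\geq0}[\tau^i(H),a]\quad(a\in F_n).
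\end{equation}
For $f\in C$ we have $\delta_f(a)=f^{(j)}a$ for $a\in L_j$. In particular, $\delta_1$ is multiplication by the degree.

\begin{lemma}\label{lem:deltaH}
A derivation $\delta$ of degree zero that kills all the $p_i$ is equal to $\delta_H$, where $H=\sum_e\delta(s_e)s_e^*\in B$. Hence every class in $\HH(L)$ contains some $\delta_H$.
\end{lemma}

\begin{proof}
The algebra $C$ is spanned by central idempotents of $L_0$, so $\delta(C)=0$. Thus $\delta$ kills all $s_e^*s_{e'}$. It follows from \eqref{eq:rel} that $H\in B$, $\delta(s_e)=Hs_e$ and $\delta(s_e^*)=-s_e^*H$. So $\delta$ and $\delta_H$ agree on generators. The last statement follows from Proposition~\ref{prop:degreezero} and \eqref{eq:kill}.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $J\in B_n$ vanish outside an $(n+2\kappa)$-sparse set $W$. If $\delta_J$ is inner, then $J(z)$ is a scalar for every $z$.
\end{lemma}

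\begin{proof}
Taking components of degree zero, we have $\delta_J=\ad b$ with $b\in F_m$ for some $m$. So $\delta_J$ kills $\tau^m(B)$.

Let $z\in W$ and $a\in B_{n+2\kappa}$. We evaluate $\delta_J(\tau^m(a))=0$ at the point $h^{-m-\kappa}z$, using \eqref{eq:deltaH}. At this point $\tau^i(J)$ vanishes unless $i=m+\kappa$ or $|i-m-\kappa|>n+2\kappa$. In the latter case $i+n\leq m$ or $i\geq m+n+2\kappa$, so $\tau^i(J)$ commutes with $\tau^m(a)$. Hence $\tau^m([\tau^\kappa(J),a])$ vanishes at $h^{-m-\kappa}z$, that is, $[\tau^\kappa(J),a]$ vanishes at $h^{-\kappa}z$.

As $a$ is arbitrary, $\tau^\kappa(J)(h^{-\kappa}z)$ acts as a scalar on the span of the paths of length $n+2\kappa$ from vertex $1$ to vertex $1$. Since $A_\kappa$ is positive, every path of length $n$ over $z$ is the middle part of such a path. So $J(z)$ is equal to that scalar.
\end{proof}

We can now prove the main result of this section.

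\begin{theorem}\label{thm:centre}
The centre of $\HH(L)$ consists of the classes of the derivations $\delta_f$ with $f\in C$. In particular, it contains the class of $\delta_1$.
\end{theorem}

\begin{proof}
Each $\delta_H$ is $C$-linear and has degree zero, so it commutes with $\delta_f$. By Lemma~\ref{lem:deltaH}, the class of $\delta_f$ is central.

Conversely, suppose that the class of $\delta_H$ is central, where $H\in B_r$. We first show that $\delta_H$ kills $\tau^r(B)$. Let $K\in\tau^r(B_l)$ and put $n=2r+l$. Splitting $K$ along a partition of $Z$, we may assume that it vanishes outside an $(n+2\kappa)$-sparse set. All the $\tau^i(K)$ commute with $H$, so $[K,H]=0$ and $\delta_K(H)=0$. Evaluating on the $s_e$ and using Lemma~\ref{lem:deltaH}, we find that
\[[\delta_H,\delta_K]=\delta_J,\qquad\text{where }J=\delta_H(K)=[H_{r+l},K]\in B_n.\]
This derivation is inner by assumption, so each $J(z)$ is a scalar by Lemma~\ref{lem:sparse}. But $J(z)$ is a commutator of finite matrices, and $k$ has characteristic zero. Thus $J=0$, as claimed.

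Let $v=v_{r,1}$ be as in \eqref{eq:v}, and put $q=vv^*\in F_r$. At every point of $Z$, the idempotent $q$ has a nonzero component in each block of $F_{r+\kappa}$. So $q$ is full in $L_0$. Each element of $qL_0q$ has the form $vav^*=\tau^r(a)q$ with $a\in p_1L_0p_1$, and
\[q\,\delta_H(\tau^r(a)q)\,q=\tau^r(a)\,q\,\delta_H(q)\,q=0.\]
By Lemma~\ref{lem:corner}, applied to $L_0$, there is $b\in L_0$ such that $\delta_H-\ad b$ vanishes on $L_0$. By Lemma~\ref{lem:deltaH}, this derivation equals $\delta_f$ for some $f\in B$. On $L_1=\sum_es_eL_0$ it is left multiplication by $f$, and it is also left $L_0$-linear. Hence $[f,L_0]L_1=0$. Since $1\in L_1L_{-1}$, the element $f$ is central in $L_0$, and $f\in C$ by Lemma~\ref{lem:centres}.
\end{proof}

\section{From Morita equivalences to changes of time}\label{sec:int}

In this section $k=\C$. We fix two graph systems $\sA$ and $\sA'$, with algebras $L$ and $L'$. We assume that $L'$ is identified, as a $\C$-algebra, with $q'M_n(L)q'$ for a full idempotent $q'$. We do not assume that this identification respects any involution or norm. Our goal is to compare the standard grading of $L'$ with a grading $(L,c)$.

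By Theorem~\ref{thm:centre}, multiplication by the degree of $L'$ defines a central class in $\HH(L')$. By Lemma~\ref{lem:corner}, it extends to a derivation of $M_n(L)$ whose class is central in $\HH(M_n(L))\cong\HH(L)$. Applying Theorem~\ref{thm:centre} again, we obtain $f\in\Lc(Z,\C)$ and $a\in M_n(L)$ such that
\begin{equation}\label{eq:euler}
\delta_f(x)+[a,x]=jx\qquad(x\in L'_j),
\end{equation}
where $\delta_f$ acts entrywise. We view $M_n(L)$ as the upper left corner of $M_{n+1}(L)$, and identify $L$ with the corner of the last diagonal matrix unit $q$.

\subsection{Integrating the derivation}

Since $f$ may take complex values, $\delta_f$ need not generate a flow on $\fA$. So we start in the Fr\'echet algebra
\[\cA=\Big\{\sum_jx_j:\ x_j\in\fA_j,\ \ \|x\|_R=\sum_je^{R|j|}\|x_j\|<\infty\text{ for all }R>0\Big\}\subseteq\fA.\]
The norms $\|\cdot\|_R$ are submultiplicative, and $L$ is dense in $\cA$. For $t\in\R$, put
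\[\gamma_t^f(x)=\sum_je^{itf^{(j)}}x_j.\]
Then $\|\gamma_t^f(x)\|_R\leq\|x\|_{R+|t|\|f\|_\infty}$. So $\gamma^f$ is a one-parameter group of continuous automorphisms of $\cA$, and $\frac{d}{dt}\gamma_t^f(x)=i\gamma_t^f(\delta_fx)$ for $x\in L$. We apply $\gamma^f$ to matrices entrywise.

\begin{lemma}\label{lem:flow}
There is a continuous path $u_t\in GL_n(\cA)$ such that $\alpha_t=\Ad(u_t\oplus1)\circ\gamma_t^f$ is a one-parameter group of automorphisms of $M_{n+1}(\cA)$, and $\alpha_t(x)=e^{ijt}x$ for $x\in L'_j$.
\end{lemma}

\begin{proof}
The equation $\dot u_t=iu_t\gamma_t^f(a)$, $u_0=1$, has a unique solution. It is given by the Dyson series, which converges in every norm $\|\cdot\|_R$. The solution is invertible, and its inverse solves $\dot y_t=-i\gamma_t^f(a)y_t$. By uniqueness, $u_{s+t}=u_s\gamma_s^f(u_t)$, so $\alpha$ is a one-parameter group. For $x\in L'_j$, equation \eqref{eq:euler} gives
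\[\frac{d}{dt}\alpha_t(x)=i\alpha_t(\delta_f(x)+[a,x])=ij\,\alpha_t(x).\qedhere\]
\end{proof}

Consider the Banach algebra $\Lambda=(q'+q)M_{n+1}(\fA)(q'+q)$. The algebra $L'$ is dense in $q'\Lambda q'$, and $L$ is dense in $q\Lambda q=\fA$.

\begin{lemma}\label{lem:circle}
There is $c_0\in\Lc(Z,\Z)$ with the following property. For every $c=c_0+b\circ h-b$ with $b\in\Lc(Z,\Z)$, there is a strongly continuous circle action on $\Lambda$ whose spectral subspaces induce the standard grading on $L'$ and the grading $(L,c)$ on $L$.
\end{lemma}

\begin{proof}
Write $M=M_{n+1}(\cA)$ and $\alpha=\alpha_{2\pi}$. By Lemma~\ref{lem:flow} and density, $\alpha$ is the identity on $q'Mq'$. It also fixes $q$. Since $q'$ is full, we can write $q=\sum_iy_ix_i$ with $x_i\in q'Mq$ and $y_i\in qMq'$. Put
\[w=\sum_iy_i\alpha(x_i),\qquad w'=\sum_i\alpha(y_i)x_i.\]
For $x\in q'Mq$ we have $\alpha(x)=\sum_i\alpha(xy_i)\alpha(x_i)=xw$. Similarly, $\alpha(y)=w'y$ for $y\in qMq'$. Hence $w'w=\alpha(q)=q$ and $ww'=\sum_{i,l}y_i\alpha(x_iy_l)x_l=q$. So $w$ is invertible in $qMq=\cA$, and for $x\in\cA$,
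\[\gamma_{2\pi}^f(x)=\sum_i\alpha(y_i)\alpha(x_ix)=w^{-1}xw.\]

Since $\gamma^f$ fixes $\fA_0$, the element $w$ commutes with $\fA_0$. By Lemma~\ref{lem:centres}, $w$ is an invertible element of $C(Z)$. Taking $x=s_e$ for all $e$ and using \eqref{eq:rel}, we get $e^{2\pi if}=(w\circ h)/w$. As $Z$ is totally disconnected, $w=e^{2\pi ig}$ for some continuous $g:Z\to\C$. Then
\[c=f+g-g\circ h\]
is continuous and integer valued. Let $c_0$ be the function obtained from one choice of $g$. Replacing $g$ by $g-b$ gives $c_0+b\circ h-b$, so it suffices to construct the action for an arbitrary choice of $g$.

Put $\beta_t=\Ad(1_n\oplus e^{itg})\circ\alpha_t$. This is a one-parameter group, since $\alpha_t$ fixes $1_n\oplus e^{isg}$. By \eqref{eq:rel}, $\gamma_t^f=\Ad(e^{-itg})\circ\gamma_t^c$, and so
\[\beta_t=\Ad(u_te^{-itg}\oplus1)\circ\gamma_t^c.\]
Here $\gamma^c$ is the action associated with an integer valued cocycle on $G$, so it extends to $\fA$. Therefore $\beta$ extends to a strongly continuous group of bounded automorphisms of $M_{n+1}(\fA)$. It fixes $q$ and $q'$, agrees with $\alpha_t$ on $L'$, and agrees with $\gamma_t^c$ on $L$. The formulas for $\alpha$ above show that $\beta_{2\pi}=\Ad(1_n\oplus w)\circ\alpha$ is the identity on each of the four corners of $\Lambda$.
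\end{proof}

\subsection{Comparing the graded projective modules}

Given an action as in Lemma~\ref{lem:circle}, let $\Lambda^\circ=\bigoplus_j\Lambda_j$ be the algebraic sum of its spectral subspaces. It is dense in $\Lambda$ by Fej\'er's theorem.

\begin{lemma}\label{lem:full}
The idempotents $q$ and $q'$ are full in $\Lambda^\circ$. Moreover, for each $z\in Z$ there is $j\in\Z$ with $c^{(j)}(z)>0$.
\end{lemma}

\begin{proof}
In the equation $q=\sum_iy_ix_i$, approximate $x_i$ and $y_i$ by elements of $q'\Lambda^\circ q$ and $q\Lambda^\circ q'$, and project onto $\Lambda_0$. This gives an element of $\sum_jq\Lambda_{-j}q'\Lambda_jq$ at distance less than one from $q$. Such an element is invertible in the Banach algebra $q\Lambda_0q$. The same argument applies with $q$ and $q'$ interchanged. So, for some $N$,
\[q\in\sum_{|j|\leq N}q\Lambda_{-j}q'\Lambda_jq,\qquad q'\in\sum_{|l|\leq N}q'\Lambda_lq\Lambda_{-l}q'.\]
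This proves the first statement.

Since $L'$ is strongly graded, $q'\in L'_{2N+1}\,q'\,L'_{-2N-1}$. Insert the second relation above into the middle of this one, and insert the result into the first relation. We obtain
\[q\in\sum_{m>0}(q\Lambda_mq)(q\Lambda_{-m}q).\]
The elements of $q\Lambda_mq\subseteq C_r^*(G)$ are functions supported on the arrows $(x,j,y)$ with $c^{(j)}(\pi x)=m$. Evaluating at a unit $x\in\pi^{-1}(z)$ shows that there is such an arrow with $m>0$.
\end{proof}

\begin{proposition}\label{prop:main}
There are a nonzero $c\in\Lc(Z,\N)$ and an isomorphism $\psi:\Vgr(L',1)\to\Vgr(L,c)$ that commutes with $\theta$. If $\psi[L']=[P]$, then $[P\otimes_L\fA]=[q']$ in $K(\sA)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:full}, $c_0$ satisfies the hypothesis of Lemma~\ref{lem:positive}. So we can apply Lemma~\ref{lem:circle} with a nonzero $c$ such that $c\geq0$ or $c\leq0$. The gradings $(L,c)$ and $(L,-c)$ differ only by reversing the degrees. In either case, then, $(L,c)$ has locally finite cores by Lemma~\ref{lem:timechange}. By Lemmas~\ref{lem:completion} and~\ref{lem:full}, the inclusions induce isomorphisms
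\[\Vgr(L',1)\to\Vgr(q'\Lambda^\circ q')\to\Vgr(\Lambda^\circ)\leftarrow\Vgr(q\Lambda^\circ q)\leftarrow\Vgr(L,c),\]
all of which commute with $\theta$. Let $\psi$ be the resulting isomorphism.

If $c\leq0$, then Lemmas~\ref{lem:timechange} and~\ref{lem:Vgr} turn $\psi$ into an isomorphism $\Delta(\sA')\to\Delta(\sA^{-c})$ that intertwines $\theta$ with $\theta^{-1}$. This contradicts Lemma~\ref{lem:noflip}, so $c\geq0$.

Finally, an idempotent matrix over $L$ representing $P$ is equivalent to $q'$ over $\Lambda^\circ$, and hence over $M_{n+1}(\fA)$. This gives the last statement.
\end{proof}

\section{The classification theorems}\label{sec:class}

In this section we combine Propositions~\ref{prop:lift} and~\ref{prop:main} to classify the algebras $L_k(\sA)$ as rings. We then make the classification explicit for $1\times1$ matrices. First we reduce to the complex numbers.

\begin{lemma}\label{lem:field}
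If $L_k(\sA)$ and $L_k(\sA')$ are Morita equivalent as rings, then $L_\C(\sA')$ is isomorphic, as a $\C$-algebra, to $q'M_n(L_\C(\sA))q'$ for some $n$ and some full idempotent $q'$. If the rings are isomorphic, we can take $n=1$ and $q'=1$.
\end{lemma}

\begin{proof}
Let $\Phi:L_k(\sA')\to q'M_n(L_k(\sA))q'$ be a ring isomorphism, with $q'$ full. By Lemma~\ref{lem:centres} both rings have centre $k$, so $\Phi$ is semilinear for an automorphism of $k$. Since $L_k(\sA')=L_\Q(\sA')\otimes_\Q k$, we can compose $\Phi$ with a semilinear automorphism and assume that it is $k$-linear.

The algebra $L_\Q(\sA')$ is countable. So $q'$, a relation expressing that $q'$ is full, and all elements of $\Phi(L_\Q(\sA'))$ are defined over a countable subfield $k_0$. Then $\Phi$ restricts to a homomorphism $L_{k_0}(\sA')\to q'M_n(L_{k_0}(\sA))q'$. It is bijective, because it becomes so after extending scalars to $k$. Now embed $k_0$ in $\C$ and extend scalars.
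\end{proof}

\begin{theorem}\label{thm:morita}
Let $\sA$ and $\sA'$ be graph systems and let $k$ be a field of characteristic zero. The following are equivalent:
\begin{enumerate}[(i)]
\item $L_k(\sA)$ and $L_k(\sA')$ are Morita equivalent as rings;
\item $G(\sA)$ and $G(\sA')$ are equivalent groupoids;
\item $\sA$ and $\sA'$ are flow equivalent;
\item there are nonempty clopen sets $U\subseteq Z$ and $U'\subseteq Z'$ such that $\sA_U$ and $\sA'_{U'}$ are elementarily equivalent;
\item there are nonempty clopen sets $U\subseteq Z$ and $U'\subseteq Z'$ such that $(\Delta(\sA_U),\theta)\cong(\Delta(\sA'_{U'}),\theta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii) follow from the description of induced and linking systems in Section~\ref{sec:flow}. Equivalent ample Hausdorff groupoids have Morita equivalent Steinberg algebras \cite{CS}, so (ii) implies (i).

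Assume (i). By Lemma~\ref{lem:field} and Proposition~\ref{prop:main}, together with Lemmas~\ref{lem:timechange} and~\ref{lem:Vgr}, there is an isomorphism $\Delta(\sA^c)\to\Delta(\sA')$ that commutes with $\theta$. Apply Proposition~\ref{prop:lift} with $W_0=\{c>0\}$. For $W\subseteq W_0$ we have $(\sA^c)_W=\sA_W$, so (iv) holds.

By Proposition~\ref{prop:lift}, (v) implies (iv). Conversely, suppose that $A=RQ$ and $A'=Q(R\circ h)$ over the same base. Then $[w,m]\mapsto[wR,m]$ is an isomorphism of dimension monoids that commutes with $\theta$. Its inverse is $[w',m]\mapsto[(w'Q)\circ h^{-1},m+1]$. So (iv) implies (v).
\end{proof}

\begin{theorem}\label{thm:iso}
Let $\sA$ and $\sA'$ be graph systems and let $k$ be a field of characteristic zero. The following are equivalent:
\begin{enumerate}[(i)]
\item $L_k(\sA)$ and $L_k(\sA')$ are isomorphic as rings;
\item $G(\sA)$ and $G(\sA')$ are isomorphic as topological groupoids;
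\item some flow equivalence induces an isomorphism $K(\sA)\to K(\sA')$ that sends $[1]$ to $[1]$.
\end{enumerate}
In that case there are diagonal preserving isomorphisms between the two C*-algebras, and between the two Steinberg algebras over any commutative ring.
\end{theorem}

\begin{proof}
Assume (i). By Lemma~\ref{lem:field}, Proposition~\ref{prop:main} applies with $q'=1$. Let $c$ and $P$ be as in that proposition, and let $x\in\Delta(\sA^c)$ correspond to $[P]\in\Vgr(L_\C(\sA),c)$. The correspondence is induced by the two corner inclusions of Lemma~\ref{lem:timechange}, and so is the isomorphism $K(\sA)\to K(\sA^c)$. The latter therefore sends $[1]=[P\otimes\fA]$ to $\rho(x)$.

The isomorphism $\Delta(\sA^c)\to\Delta(\sA')$ given by $\psi^{-1}$ sends $x$ to the class of the module $L_\C(\sA')$. By Proposition~\ref{prop:lift}, there is a flow equivalence from $\sA^c$ to $\sA'$ that sends $\rho(x)$ to $[1]$. This proves (iii).

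Proposition~\ref{prop:unit} shows that (iii) implies (ii). Clearly (ii) implies (i) and the final statement.
\end{proof}

When $d=1$, a graph system is a Cantor minimal system together with a locally constant function $A:Z\to\{1,2,\dots\}$ that is not identically $1$. The next result says that its algebra is classified by the suspension flow of $h$ and the multiplicative cohomology class of $A$. This is the analogue of Krieger's theorem \cite{Kr76} mentioned in the abstract.

\begin{corollary}\label{cor:krieger}
Suppose that $d=d'=1$. Then $L_k(\sA)$ and $L_k(\sA')$ are Morita equivalent if and only if there are nonempty clopen sets $U$ and $U'$, a conjugacy $\varphi:(U,h_U)\to(U',h'_{U'})$, and $b\in\Lc(U,\Q_{>0})$ such that
\[A'_{U'}\circ\varphi=A_U\cdot\frac{b\circ h_U}{b}.\]
\end{corollary}

\begin{proof}
If Theorem~\ref{thm:morita}(iv) holds, take $b=R$. Conversely, suppose that $b$ is given. If a prime $p$ divides no value of $A$, then the $p$-adic valuation of $b$ is nondecreasing along the orbits of $h_U$, so it is constant by minimality. After multiplying $b$ by a constant, we may therefore assume that its values are integers all of whose prime factors divide some value of $A$. By minimality, $b$ then divides $A_W$ on any sufficiently sparse nonempty clopen set $W\subseteq U$. Now $R=b$ and $Q=A_W/b$ give an elementary equivalence between $\sA_W$ and $\sA'_{\varphi W}$.
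\end{proof}

\begin{corollary}\label{cor:two}
Two Cantor minimal systems $(Z,h)$ and $(Z',h')$ are conjugate if and only if the rings $L_k(Z,h,2)$ and $L_k(Z',h',2)$ are Morita equivalent.
\end{corollary}

\begin{proof}
Conjugate systems have isomorphic algebras. Conversely, take $2$-adic valuations in Corollary~\ref{cor:krieger}. This gives $m\in\Lc(U,\Z)$ with $t_{U'}\circ\varphi=t_U+m\circ h_U-m$. Then $h^jz\mapsto h'^{\,j-m(z)}\varphi(z)$, for $z\in U$ and $j\in\Z$, is a well defined conjugacy.
\end{proof}

We finish with a family that shows how much is lost in passing to the C*-algebra.

\begin{example}
For an irrational $\alpha\in(0,\frac12)$, let $(Z_\alpha,h)$ be the Sturmian system obtained by cutting the circle along the orbit of $0$ under rotation by $\alpha$. These systems are pairwise non-conjugate, since their groups of continuous eigenvalues differ. By Remark~\ref{rmk:pi} and Corollary~\ref{cor:two}, the algebras $L_k(Z_\alpha,h,2)$ are purely infinite simple and pairwise non-Morita equivalent.

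On the other hand, by looking at the jumps of a function we see that $\Lc(Z_\alpha,\Z)$ has a basis formed by $1$ and the translates of $1_{[0,\alpha)}$. So $\Gamma=\Z\oplus\Z[x,x^{-1}]$, and $1-T$ acts as $-1$ on the first summand and as $1-2x$ on the second. By \eqref{eq:K},
\[(K_0(\fA),[1],K_1(\fA))\cong(\Z[\tfrac12],0,0)\]
for every $\alpha$. By the Kirchberg--Phillips theorem \cite{Phi}, the C*-algebras of these graph systems are all isomorphic.
\end{example}

\end{document}
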